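# Interval Mean-Payoff Games Are Mean-Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an interval mean-payoff game, player 1 wins a play if its long-run average weight lies in a given finite union of intervals. Hunter and Raskin (2014) placed these games in PSPACE and conjectured that they lie in NP ∩ coNP. We prove the conjecture by a gadget-based polynomial-time reduction to a single ordinary mean-payoff game. With the recently announced polynomial-time algorithms for mean-payoff games, the problem is in P.

We then drop the restriction to finitely many intervals. For every set of reals, the game is determined, and it can be solved with polynomially many mean-payoff games and interval-inclusion tests. In contrast, objectives that constrain both the limit inferior and the limit superior of a single average are PSPACE-hard.

## 1 Introduction

Games on weighted graphs are a standard model for synthesizing controllers with performance guarantees. In a mean-payoff game, the controller must keep the long-run average of a quantity above a threshold, whatever the environment does. Many requirements are not of this monotone kind. A temperature or a load should stay within a band, and there may be several acceptable bands with forbidden ranges between them.

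In such games neither player is simply a maximizer or a minimizer. Each must push the average up at some times and down at others, and winning can require infinite memory. This paper shows that the games are nevertheless no harder to solve than ordinary mean-payoff games.

### 1.1 Background

**Mean-Payoff Games.** These games are positionally determined [5], and deciding the winner is in NP ∩ coNP [14] and in UP ∩ coUP [8]. Preprints from 2026 give a quasipolynomial algorithm [10] and strongly polynomial algorithms (see [11], which attributes the first of them to OpenAI). We use these preprints only to turn our reductions into running times.

**Interval Objectives.** Hunter and Raskin [7] introduced games in which the payoff must lie in a union of $r$ intervals. They solve the mean-payoff case on $n$ nodes in polynomial space, with $n^{O(r)}$ calls to a mean-payoff solver, and show that it is at least as hard as parity games. They conjecture membership in NP ∩ coNP and note that polynomially many solver calls would prove this [7, Sec. 4].

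To our knowledge, PSPACE has remained the best upper bound. Faster mean-payoff solvers do not by themselves improve it, since the number of calls is exponential in $r$. With several weight functions, Boolean combinations of limit-inferior and limit-superior constraints give undecidable games [12].

**Gadgets with Priced Escapes.** Anand, Nayak, Raha, Sağlam and Schmuck [1] reduce mean-payoff games with strong transition fairness to ordinary ones, extending a line of gadget constructions that goes back to [3]. Their gadget has a branch that simulates the original game and an *escape branch* for each player. An escape costs so much that a player can afford it only finitely often, and one player's price dominates the other's. A positional strategy of the gadget game is then unfolded into a strategy, possibly with infinite memory, of the original game. We apply this idea to interval objectives.

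Geometrically growing weights also appear in the reduction from parity to mean-payoff games [8]. Colcombet et al. [4] use penalties to limit how often one player changes the half space he is testing. Switching between positional strategies according to the running average is taken from [7].

### 1.2 Contributions

We replace each node by a gadget with one layer for each boundary of the target set. Each layer simulates a threshold game, and both players move between layers under a hierarchy of escape prices. Below, $W$ bounds the absolute weights, and all numbers are written in binary.

**Interval Mean-Payoff Games:**

- *Complexity.* A game with $n$ nodes and $r$ intervals reduces to one mean-payoff game with at most $6nr$ nodes (Thm. 1). This proves the conjecture of [7] and, with [11], gives a polynomial-time algorithm (Cor. 1).
- *Strategies.* The winner needs only a positional strategy of the gadget game, the current layer and the running average.

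**Arbitrary Target Sets:**

- *Determinacy.* The game is determined for every set $I\subseteq\mathbb R$ (Cor. 2). This includes non-Borel sets, to which Martin's theorem [9] does not apply.
- *Complexity.* Given a test for whether a closed interval lies inside $I$ or outside $I$, the game is solved with $\mathrm{poly}(n,\log W)$ tests and mean-payoff games (Thm. 2). The bound is independent of the number of intervals.

**Mixed Limits:**

- *Hardness.* Allowing constraints on both limits of one running average makes the problem PSPACE-hard (Thm. 3).

**In summary**, an objective that depends only on the mean payoff is no harder than ordinary mean-payoff games together with its own one-player case.

## 2 Preliminaries

### 2.1 Weighted Game Arena

An *arena* is a tuple $G=(Q,E,w)$ with nodes $Q=Q_1\uplus Q_2$, edges $E\subseteq Q\times Q$ and integer weights $w:E\to[-W,W]$, where $W\ge1$ is an integer. Every node has a successor, and player $X\in\{1,2\}$ chooses the successor at nodes of $Q_X$. We write $n=|Q|$ and $m=|E|$. The opponent of $X$ is always called $Y$.

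**Plays.** A finite path $h$ has $|h|$ edges, total weight $w(h)$ and *mean* $w(h)/|h|$. A *play* is an infinite path $\tau$, and $\tau[0;i]$ is its prefix with $i$ edges. The *move at time $i$* is the edge following this prefix. The *mean payoff* of $\tau$ is
$$\mathtt{avg}(\tau)=\liminf_{i\to\infty} w(\tau[0;i])/i .$$
It lies in $[-W,W]$ and does not depend on any finite prefix.

**Strategies and Objectives.** A strategy of $X$ maps each finite path ending in $Q_X$ to a successor. It is *positional* if it depends only on the last node. Player $X$ *forces* a set $J\subseteq\mathbb R$ from $q$ if he has a strategy under which every play from $q$ has its mean payoff in $J$.

For a *target set* $I\subseteq\mathbb R$, put $I_1=I$ and $I_2=\mathbb R\setminus I$. The winning region $\mathtt{Win}_X(G,I)$ consists of the nodes from which $X$ forces $I_X$. The game $(G,I)$ is *determined* if the two regions cover $Q$.

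An *ordinary* mean-payoff game has $I=[0,\infty)$. In an *interval* mean-payoff game, $I$ is given as a union of finitely many intervals with rational or infinite endpoints. Each end may be open or closed, and singletons are allowed.

**Mean-Payoff Games.** The mean of every simple cycle belongs to
$$F=\{c/d \mid c\in\mathbb Z,\ d\in\{1,\dots,n\}\}\cap[-W,W].$$
Distinct elements of $F$ differ by at least $1/n^2$. We use positional determinacy in the following form.

**Fact 1 ([5, 14]).** *For each player $X$ there are a function $\mathtt{val}_X:Q\to F$ and positional strategies $\sigma$ of $X$ and $\pi$ of $Y$ with the following property. For every $q$, each cycle reachable from $q$ under $\sigma$ has mean at least $\mathtt{val}_X(q)$, and each cycle reachable from $q$ under $\pi$ has mean at most $\mathtt{val}_X(q)$.*

Every finite path decomposes into simple cycles and fewer than $n$ further edges. So if all simple cycles of a subgraph have mean at least $a\in[-W,W]$, then every path $h$ in that subgraph satisfies
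$$w(h)-a|h|\ge-2nW. \tag{1}$$
A play that eventually stays in the subgraph therefore has mean payoff at least $a$. The symmetric statement holds for upper bounds.

The next lemma lets a player hit a value exactly. Call a time $i$ of a play $\tau$ *$a$-low* if $w(\tau[0;i])<a\cdot i$.

**Lemma 1.** *Let $a\in[-W,W]$, and let $K$ be a subgraph of $G$ whose simple cycles all have mean at least $a$. Suppose that all but finitely many of the moves of $\tau$ at $a$-low times are edges of $K$. Then $\mathtt{avg}(\tau)\ge a$, with equality if infinitely many times are $a$-low.*

*Proof.* Put $D_i=w(\tau[0;i])-a\cdot i$, and let the hypothesis hold from time $i_0$ on. Given a low time $i'\ge i_0$, take the least $i\ge i_0$ such that $i,\dots,i'$ are all low. Either $i=i_0$, or $D_{i-1}\ge0$ and hence $D_i\ge-2W$. By (1),
$$D_{i'}\ge\min(D_{i_0},-2W)-2nW.$$
So $D$ is bounded below, which gives $\mathtt{avg}(\tau)\ge a$. Infinitely many low times give $\mathtt{avg}(\tau)\le a$. ∎

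### 2.2 Blocks of a Target Set

Fix any $I\subseteq\mathbb R$. A nonempty set is *pure* if it is contained in $I_X$ for some player $X$, called its *owner*.

Consider the maximal pure intervals $[a,b]$ with $a\le b$ in $F$. They cover $F$. They are disjoint, because the union of two intersecting pure intervals is pure. If two consecutive ones have the same owner, then by maximality the other player owns some point between them. In that case we choose one such point $x$ and add the interval $[x,x]$.

The resulting intervals are the *blocks*
$$B_0<B_1<\dots<B_k,\qquad B_j=[a_j,b_j].$$
Their owners $p_0,\dots,p_k$ alternate, and $a_0=-W$ and $b_k=W$. Let $U_X\subseteq I_X$ be the union of the blocks of $X$. If $k=0$, then $p_0$ forces $U_{p_0}$ from every node, and the game is trivial.

For $1\le j\le k$, let $c/d$ be the largest element of $F$ in $B_0\cup\dots\cup B_{j-1}$, and let $c'/d'$ be the next element of $F$, both in lowest terms. Put $d_j=d+d'\le2n$ and $t_j=(c+c')/d_j$. The number $t_j$ lies strictly between these two elements, so every $x\in F$ satisfies
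$$x\ne t_j,\qquad x>t_j\Rightarrow x\ge a_j,\qquad x<t_j\Rightarrow x\le b_{j-1}. \tag{2}$$
We call the list of all $p_j$, $d_j$ and $t_j$ the *signature* of $I$. It does not depend on the choice of the added points.

Suppose that $I$ is a union of $r$ intervals with rational or infinite endpoints. Then $k\le2r$, because the owners alternate. Two consecutive elements $f<g$ of $F$ lie in different blocks only if $[f,g]$ contains an endpoint of one of the $r$ intervals. The neighbours in $F$ of a rational number are found by trying all $n$ denominators. Hence the signature is computable in polynomial time.

## 3 Example: Mean-Payoff vs Interval Mean-Payoff Games

Let player 1 own two nodes: $u$, with a loop of weight $+1$, and $v$, with a loop of weight $-1$. Add an edge $(u,v)$ of weight $+1$, and let $I=\{0\}$. From $u$ she forces $[0,\infty)$, and she also forces $(-\infty,0]$. Yet she loses, because every play has mean payoff $1$ or $-1$.

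Now add an edge $(v,u)$ of weight $+1$. She still wins both threshold games from $u$, and still no positional strategy achieves mean payoff $0$. But she now wins by moving to $u$ when the total weight is negative and to $v$ otherwise.

To tell the two arenas apart, let player 2 decide which threshold game is being played, and let him change his mind. In the first arena he demands "at most $0$" while the play is at $u$, and "at least $0$" once it reaches $v$. In the second arena player 1 meets any demand that he eventually keeps. It remains to stop him from changing his mind forever, and a priced escape does this. With more intervals, both players get such choices, and the prices have to be nested.

## 4 Solving Interval Mean-Payoff Games

We state the reduction for an arbitrary target set, since Sec. 5 needs this generality.

**Theorem 1.** *Let $G$ be an arena, and let $I\subseteq\mathbb R$ have blocks $B_0,\dots,B_k$ with $k\ge1$. From $G$ and the signature of $I$ one can construct in polynomial time an ordinary mean-payoff game $G'$, with a node $\hat q$ for each $q\in Q$, such that:*

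1. *$G'$ has $3nk$ nodes, $O(mk+nk^2)$ edges and absolute weights at most $5kW(n+1)^k$.*
2. *If $X$ wins $G'$ from $\hat q$, then $X$ forces $U_X$ from $q$ in $G$.*

*In particular, $q\in\mathtt{Win}_X(G,I)$ if and only if $X$ wins $G'$ from $\hat q$.*

The last sentence follows from item 2, because $G'$ is determined and the two winning regions of $(G,I)$ are disjoint. For $r$ intervals, the weights of $G'$ have $O(r\log(n+1)+\log W)$ bits. Together with [8], this settles the conjecture of Hunter and Raskin.

**Corollary 1.** *Interval mean-payoff games and ordinary mean-payoff games are equivalent under polynomial-time many-one reductions. Deciding the winner is in UP ∩ coUP, and hence in NP ∩ coNP. With the polynomial-time mean-payoff algorithm of [11], it is in P.*

**Corollary 2.** *The game $(G,I)$ is determined for every $I\subseteq\mathbb R$. For every function $u:\mathbb R\to\mathbb R$, the zero-sum game with payoff $u(\mathtt{avg}(\tau))$ has a value in $[-\infty,\infty]$.*

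The second statement follows by applying the first to the sets $\{x\mid u(x)\ge c\}$ for all $c\in\mathbb R$.

We prove Thm. 1 in Sec. 4.1 and discuss the resulting strategies in Sec. 4.2.

### 4.1 Proof of Theorem 1

**Gadget Construction & Intuition.** The game $G'$ has *layers* $1,\dots,k$. In layer $j$, the *defender* $p_j$ wants the mean to be above $t_j$, and the *challenger* $p_{j-1}$ wants it to be below $t_j$.

The gadget of $q\in Q$ has three nodes in each layer $j$: a node $q_j^1$ of player 1, a node $q_j^2$ of player 2, and a node $q_j^0$ of the owner of $q$. We set $\hat q=q_1^1$.

An edge *pays $x$ to* player 1 if its weight is $x$, and pays $x$ to player 2 if its weight is $-x$. The edges are as follows.

| Type | Edge | Present for | Payment |
|---|---|---|---|
| pass | $q_j^1\to q_j^2$ and $q_j^2\to q_j^0$ | all $j$ | $0$ |
| simulation | $q_j^0\to s_j^1$ | all $j$ and $(q,s)\in E$ | $d_j\,(w(q,s)-t_j)$ to $p_j$ |
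| escape | $q_j^{Z}\to q_{j+1}^1$ | $j<k$ and $Z=p_{j-1}$ | $P_j$ to $p_j$ |
| return | $q_j^{Z}\to q_i^1$ | $1\le i<j$ and $Z=p_{i-1}$ | $0$ |

The prices are $P_j=(4n^2kW+1)(n+1)^{k-1-j}$ for $1\le j<k$. They satisfy
$$P_j=1+4n^2kW+n\sum_{j<i<k}P_i. \tag{3}$$
Simulation weights are integers of absolute value at most $4nW$. Item 1 of the theorem follows.

Intuitively, the challenger of layer $j$ may give up on keeping the mean below $t_j$ and escape to the next layer. From any higher layer he may later return and challenge $t_j$ again. Doing so infinitely often loses him the game, unless some lower layer is also revisited infinitely often.

We say that a cycle *favours* a player if its total payment to him is positive.

**Lemma 2.** *Let $C$ be a simple cycle of $G'$ whose lowest layer is $j$.*

1. *If $C$ leaves layer $j$, then it favours $p_j$.*
2. *Otherwise $C$ projects to a simple cycle of $G$, of mean $x$ say. Either $C$ favours $p_j$ and $x\ge a_j$, or $C$ favours $p_{j-1}$ and $x\le b_{j-1}$.*

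*Proof.* In the first case $C$ contains an escape edge of layer $j$, and all such edges pay $P_j$ to $p_j$. It also contains at most $n$ escape edges of each higher layer and at most $nk$ simulation edges. By (3), these cannot outweigh $P_j$.

In the second case, the payment to $p_j$ is a positive multiple of $x-t_j$. Since $x\in F$, the statement follows from (2). ∎

**Constructing the Strategy.** Let $X$ win $G'$ from $\hat q$. By Lem. 2, no simple cycle of $G'$ has weight $0$. So Fact 1 gives a positional strategy $\sigma'$ of $X$ such that every simple cycle of $G'_{\sigma'}$ favours $X$. Here $G'_{\sigma'}$ is the subgraph reachable from $\hat q$ under $\sigma'$.

Player $X$ plays in $G$ by moving a token through $G'_{\sigma'}$, starting at $\hat q$. The real opponent never changes layers, so $X$ makes those choices on his behalf. For a finite path $h$ of $G$, define
$$\ell(h)=\min\big(\{\,j\in\{1,\dots,k\} \mid p_j=X\text{ and }w(h)<a_j|h|\,\}\cup\{k\}\big).$$

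When the history $h$ ends in $s$, the token is in the gadget of $s$. At a node $s_j^X$ it follows $\sigma'$. At a node $s_j^Y$ it moves by these rules:

- **(a)** If $j>\ell(h)$, it takes the return edge to layer $\ell(h)$.
- **(b)** If $j<\ell(h)$ and $p_j=X$, it takes the escape edge.
- **(c)** Otherwise it passes.

These edges exist. In (a) we have $\ell(h)<k$, so $p_{\ell(h)}=X$ and $Y$ is the challenger of layer $\ell(h)$. In (b) we have $j<k$, and $Y$ is the challenger of layer $j$.

When the token reaches a node $s_j^0$, a move of $G$ is *made in layer $j$*. If $X$ owns $s$, he copies the choice of $\sigma'$ at $s_j^0$. Otherwise the opponent chooses a successor of $s$. In both cases the token follows the corresponding simulation edge.

To see that the token always reaches such a node, we use the following claim.

**Claim 1.** *Let $\rho$ be an infinite path in $G'_{\sigma'}$, and let $j$ be the lowest layer that it visits infinitely often. If $\rho$ takes escape edges of layer $j$ infinitely often, then $p_j=X$.*

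*Proof.* The edges taken infinitely often form a strongly connected graph within the layers $\ge j$. So some escape edge of layer $j$ lies on a simple cycle of $G'_{\sigma'}$ whose lowest layer is $j$. This cycle favours $X$ by the choice of $\sigma'$, and it favours $p_j$ by Lem. 2. ∎

Suppose that the token stayed in one gadget forever, with $h$ fixed. Pass edges form no cycle, so it would change layers infinitely often. Let $j$ be the lowest layer visited infinitely often. This layer is left infinitely often by escape edges and entered infinitely often by return edges. By Claim 1, $p_j=X$, so both kinds of edges start at nodes of $Y$. Rule (a) then gives $j=\ell(h)$ and rule (b) gives $j<\ell(h)$, a contradiction. Hence we have defined a strategy $\sigma$ of $X$ in $G$.

**Correctness of the Strategy.** Every edge entering layer $j$ ends in a node of the form $s_j^1$. So when a move $(s,s')$ is made in layer $j$ after history $h$, the token traverses the whole path
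$$s_j^1\to s_j^2\to s_j^0\to (s')_j^1 . \tag{4}$$
In particular it passes at $s_j^Y$, and therefore $j\le\ell(h)$.

Let $K_j$ be the subgraph of $G$ formed by the edges $(s,s')$ for which (4) is a path of $G'_{\sigma'}$. It contains every move made in layer $j$. Each simple cycle of $K_j$ lifts to a simple cycle of $G'_{\sigma'}$, which favours $X$. Lem. 2 thus gives the following.

**Observation.** *If $p_j=X$, all simple cycles of $K_j$ have mean at least $a_j$. If $p_j=Y$, they all have mean at most $b_{j-1}$.*

Let $\tau$ be a play from $q$ that conforms to $\sigma$. Let $\rho$ be the path of the token, and let $j$ be the lowest layer that $\rho$ visits infinitely often. From some point on, $\rho$ stays in the layers $\ge j$. Call the times after this point *late*. At each late time $i$,
$$j\ \le\ \text{the layer of the move at time } i\ \le\ \ell(\tau[0;i]). \tag{5}$$
We show that $\mathtt{avg}(\tau)\in U_X$.

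*Case 1: $p_j=Y$.* By Claim 1, $\rho$ escapes from layer $j$ only finitely often, so it eventually stays there. The Observation gives $\mathtt{avg}(\tau)\le b_{j-1}$.

If $j=1$, then $\mathtt{avg}(\tau)\ge-W=a_0$. If $j\ge2$, then $p_{j-1}=X$, and by (5) and the definition of $\ell$, no late time is $a_{j-1}$-low. So $\mathtt{avg}(\tau)\ge a_{j-1}$ in both cases. Thus $\mathtt{avg}(\tau)$ lies in $B_{j-1}$, which is a block of $X$.

*Case 2: $p_j=X$.* At a late $a_j$-low time $i$ we have $\ell(\tau[0;i])\le j$. By (5), the move at time $i$ is made in layer $j$, so it is an edge of $K_j$. Lem. 1 gives $\mathtt{avg}(\tau)\ge a_j$. If $j=k$, then $\mathtt{avg}(\tau)\in[a_k,W]=B_k$, and we are done.

Let $j<k$, and suppose that only finitely many times are $a_j$-low. By (5), eventually $\ell(\tau[0;i])>j$ holds at all times. From then on, rule (a) never leads to layer $j$, and rule (b) prevents the token from remaining there. Player $X$ has no return edge to layer $j$, and layer $j-1$ is no longer visited. So layer $j$ is visited only finitely often, a contradiction.

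Hence infinitely many times are $a_j$-low, and Lem. 1 gives $\mathtt{avg}(\tau)=a_j\in B_j$. This completes the proof of Thm. 1. ∎

**Remark 1.** The proof uses $n$ and $W$ only as upper bounds. It therefore applies to every subarena of $G$, with the same set $F$ and the same blocks.

### 4.2 Strategy Complexity

The strategy $\sigma$ stores the current layer and the weight and length of the history. It uses the last two only to compare the running average with the numbers $a_j$. The positional strategy $\sigma'$ certifies that $X$ wins, and this certificate is checked by one minimum mean cycle computation.

Finite memory does not suffice for all target sets. In the second arena of Sec. 3, player 1 forces $\{x\}$ for every $x\in[-1,1]$, whereas finite-memory strategies produce only rational mean payoffs.

## 5 Solving Games with Arbitrary Target Sets

A simple target set, such as "the integer part of the mean payoff is even", can have exponentially many blocks. The game $G'$ is then too large to build. We show that it suffices to solve polynomially many small gadget games.

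A *purity oracle* for $I$ receives $a\le b$ in $F$. It reports whether $[a,b]$ is pure and, if so, who owns it.

**Theorem 2.** *There is an algorithm that, for every $I\subseteq\mathbb R$, computes the winning regions of $(G,I)$ in time polynomial in $n$ and $\log W$, given a purity oracle for $I$ and an oracle for ordinary mean-payoff games.*

The purity oracle is itself a special case of the problem. Take two cycles of means $a$ and $b$, each of length at most $2n$, that share one node. The mean payoffs of the plays in this arena form exactly $[a,b]$. If $Y$ owns all nodes, then $X$ wins if and only if $[a,b]\subseteq I_X$. With [11], we obtain the following.

**Corollary 3.** *For every fixed $I\subseteq\mathbb R$, the games $(G,I)$ are solvable in polynomial time if and only if this holds for the arenas in which all nodes have the same owner.*

The proof of Thm. 2 has two steps. Sec. 5.1 shows that the winner needs at most $n$ of his blocks. Sec. 5.2 uses this to bound the errors of a search procedure.

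### 5.1 Few Blocks Suffice

**Lemma 3.** *For every $I\subseteq\mathbb R$, if $q\in\mathtt{Win}_X(G,I)$, then $X$ forces from $q$ a union of at most $n$ of his blocks.*

The proof is an induction on subarenas in the style of Zielonka [13] and of [7]. A *subarena* is a possibly empty set $S\subseteq Q$ in which every node has a successor. A subarena $D\subseteq S$ is a *trap for $Y$* in $S$ if no node of $Y$ in $D$ has a successor in $S\setminus D$. Being a trap for $Y$ is transitive.

The attractor $\mathtt{Attr}_X(D)$ is the set of nodes from which $X$ can force a visit to $D$ within $S$. Its complement in $S$ is a trap for $X$. We say that $X$ forces $J$ *on* $S$ if he does so from every node of $S$ in the game restricted to $S$.

The following standard facts use only that the mean payoff ignores finite prefixes.

- **(T1)** The nodes from which $X$ forces $J$ in $S$ form a trap for $Y$. This trap equals its own $X$-attractor, and $X$ forces $J$ on it.
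- **(T2)** If $X$ forces $J$ on $S$, then he forces $J$ on every trap for $X$ in $S$.
- **(T3)** Let $D$ be a trap for $Y$ in $S$. If $X$ forces $J$ on $D$ and $J'$ on $S\setminus\mathtt{Attr}_X(D)$, then he forces $J\cup J'$ on $S$.

**Claim 2.** *Let $S$ be a subarena, $Z$ a player and $[a,b]\subseteq[-W,W]$, and suppose that $\mathtt{val}_Z\ge a$ at all nodes of the game restricted to $S$. Let $T$ be the set of nodes from which $Z$ forces $(-\infty,b]$ in $S$. If $Z$ forces $J$ on $S\setminus T$, then he forces $J\cup[a,b]$ on $S$.*

*Proof.* By (T1) and (T3), $Z$ has a strategy $\sigma$ that forces $J\cup(-\infty,b]$ on $S$. By Fact 1, he has a positional strategy $\sigma^+$ under which all cycles in $S$ have mean at least $a$. He plays $\sigma^+$ at $a$-low times. At all other times he plays $\sigma$, restarted after each low time.

By Lem. 1, the mean payoff is at least $a$, and it equals $a$ if there are infinitely many low times. Otherwise a suffix of the play conforms to $\sigma$, so the mean payoff lies in $J\cup[a,b]$. ∎

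*Proof of Lemma 3.* By Thm. 1 and (T1), it suffices to prove the following by induction on $|S|$: if $X$ forces $U_X$ on a subarena $S$, then he forces on $S$ a union of at most $|S|$ of his blocks.

The empty subarena is trivial. For nonempty $S$, compute all values within $S$. Let $v$ be the minimum of $\mathtt{val}_X$, attained at $q_0$. Since $Y$ forces $(-\infty,v]$ from $q_0$, the set $U_X$ meets $(-\infty,v]$. Let $B_j$ be the last block of $X$ with $a_j\le v$. Let $T$ be the set of nodes from which $X$ forces $(-\infty,b_j]$ in $S$.

*Case 1: $T\neq\emptyset$.* The set $S\setminus T$ is a trap for $X$. By (T2) and induction, $X$ forces on it a union $J$ of at most $|S|-1$ of his blocks. By Claim 2, he forces $J\cup B_j$ on $S$.

*Case 2: $T=\emptyset$.* Then $\mathtt{val}_Y>b_j$ throughout $S$. Values lie in $F$ and the blocks cover $F$, so $j<k$ and $\mathtt{val}_Y\ge a_{j+1}$ throughout $S$. Also $v\le b_{j+1}$, since otherwise $v\ge a_{j+2}$, contrary to the choice of $j$.

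Let $T'$ be the set of nodes from which $Y$ forces $(-\infty,b_{j+1}]$ in $S$. It contains $q_0$, and $S\setminus T'$ is a trap for $Y$. If $Y$ forced $U_Y$ on $S\setminus T'$, then Claim 2, applied to his block $B_{j+1}$, would let him force $U_Y$ on $S$. This is impossible, because $X$ forces $U_X$ on $S$.

By Thm. 1 and Rem. 1, the set $D$ of nodes from which $X$ forces $U_X$ in $S\setminus T'$ is therefore nonempty. It is a trap for $Y$ in $S$, and it does not contain $q_0$. So $D$ and $S\setminus\mathtt{Attr}_X(D)$ are disjoint proper subarenas of $S$. By (T1) and (T2), $X$ forces $U_X$ on both. Applying the induction hypothesis to both, and then (T3), completes the proof. ∎

### 5.2 Proof of Theorem 2

We compute the winner of a fixed node $q$. Numbers outside $[-W,W]$ are never mean payoffs, and we ignore them.

**Coarse Target Sets.** Let $\{-W,W\}\subseteq A\subseteq F$. The *cells* of $A$ are the open intervals between its consecutive elements. Define a target set $I^A$ as follows:

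- Each point of $A$ keeps its owner under $I$.
- A cell $(a,b)$ goes to the owner of $a$ if $[a,b]$ is pure for $I$, and to the other player otherwise.

The set $I^A$ is a union of $O(|A|)$ intervals and is computed with $O(|A|)$ oracle calls.

For $a\le b$ in $A$, the interval $[a,b]$ is pure for $I^A$ if and only if it is pure for $I$, with the same owner. This holds by definition for single points and for consecutive elements. It extends to all pairs because the closures of adjacent cells overlap. In particular, $I^F$ and $I$ have the same signature. By Thm. 1 they have the same winning regions.

Call a cell $(a,b)$ of $A$ *doubtful* if $[a,b]$ is not pure for $I$ and $(a,b)$ contains a point of $F$. Doubtful cells have two properties.

- **(D1)** Outside the doubtful cells, $I^A$ and $I^F$ agree. Indeed, any other cell has a pure closure or is also a cell of $F$.
- **(D2)** Let $B$ be a closed interval that is pure for $I^A$ or for $I^F$. If $B$ meets a doubtful cell $(a,b)$, then this cell contains an endpoint of $B$. Otherwise $B$ would contain $[a,b]$, which is pure for neither set.

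**The Algorithm.** Put $L=\lfloor\log_2(n^2W)\rfloor+1$ and start with $A=\{-W,W\}$. Perform $4nL+1$ rounds of the following steps.

1. Compute the winner $Z$ of $(G,I^A)$ from $q$, and record a vote for $Z$.
2. Let $R$ be the part of $I^A_Z$ outside the doubtful cells. Find an inclusion-minimal set $\mathcal C$ of doubtful cells owned by $Z$ such that $Z$ forces $R\cup\bigcup\mathcal C$ from $q$. To do so, start with all his doubtful cells and try to remove each in turn.
3. *Split* each cell of $\mathcal C$: add to $A$ the largest element of $F$ that is at most its midpoint, and the smallest element of $F$ that is at least its midpoint.

Output the player with the majority of the votes.

**Running Time.** Each game in steps 1 and 2 has $O(|A|)$ intervals, so by Thm. 1 it costs one mean-payoff query.

Apply Lem. 3 to the game in which $Z$ owns exactly $R\cup\bigcup\mathcal C$. It shows that $Z$ forces a union of at most $n$ closed intervals contained in this set. By minimality, every cell of $\mathcal C$ meets one of these intervals. They are pure for $I^A$, so by (D2) every cell of $\mathcal C$ contains one of their endpoints. Thus $|\mathcal C|\le2n$.

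Each round therefore adds at most $4n$ points to $A$. Hence $|A|=O(n^2L)$ throughout, and the running time is polynomial.

**Correctness.** Let $X$ be the winner of $(G,I)$, and hence of $(G,I^F)$, from $q$. By Lem. 3, he forces a union $J\subseteq I^F_X$ of at most $n$ closed intervals. Fix these intervals, and call their at most $2n$ endpoints *critical*.

Consider a round whose vote is $Z=Y$. Playing the two forcing strategies against each other shows that $J$ meets $R\cup\bigcup\mathcal C$. By (D1) we have $R\subseteq I^F_Y$, so $J$ meets a cell of $\mathcal C$. By (D2), this cell contains a critical point. So every round with a wrong vote splits a cell containing a critical point.

A split leaves one cell that contains no point of $F$, or no such cell, and otherwise only cells of at most half the original length. Only doubtful cells are ever split, and their lengths lie between $2/n^2$ and $2W$. A given critical point therefore lies in a split cell in at most $L$ rounds. At most $2nL$ of the $4nL+1$ votes are wrong, and the majority is correct. ∎

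## 6 Mixing the Two Limits

Let $\overline{\mathtt{avg}}(\tau)$ be the limit superior of the running average. Negating the weights and the target set shows that all results above also hold for $\overline{\mathtt{avg}}$. Unless NP = PSPACE, Cor. 1 does not extend to objectives that use both limits, which form the one-dimensional case of the games in [12].

**Theorem 3.** *Deciding the winner is PSPACE-hard for games with one weight function whose objective is a Boolean combination of comparisons of $\mathtt{avg}$ and $\overline{\mathtt{avg}}$ with integers. This holds even if all numbers are written in unary.*

The proof is given in App. A.

## 7 Conclusion

We have shown that a hierarchy of priced escapes turns an interval mean-payoff game into a single ordinary one, which proves the conjecture of Hunter and Raskin. The same gadget gives determinacy for all target sets and reduces their two-player games to one-player questions and ordinary mean-payoff games.

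We have no upper bound matching Thm. 3, and the exact complexity of that problem remains open. It would also be interesting to know whether Thm. 2 extends to stochastic games.

## A Proof of Theorem 3

We encode a quantified Boolean formula as a Muller game, in the spirit of [6]. We describe its winning condition by pairs of ranks, as in [2], and record the ranks with weighted loops, as in the parity lower bound of [7].

Let $\Psi=\mathsf Q_sx_s\cdots\mathsf Q_1x_1\,\psi$, where $\psi$ is in conjunctive normal form. Player 1 owns the existential variables and player 2 owns the universal ones.

**The Muller Game.** In each round, player 2 picks a clause and player 1 picks one of its literals. Given an infinite play, let $i$ be the largest index such that a literal of $x_i$ is picked infinitely often. The owner of $x_i$ wins if just one of its two literals is picked infinitely often. Otherwise the other player wins.

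Call player 1 *right* about a true sentence and player 2 *right* about a false one.

**Claim 3.** *The player who is right about $\Psi$ wins the Muller game.*

*Proof.* For an assignment $\alpha$ to $x_s,\dots,x_{i+1}$, let $\Psi_\alpha$ be the remaining sentence. Let $\Gamma_\alpha$ be the variant of the game that stops when a literal of an assigned variable is picked, with player 1 winning if and only if that literal is true. We show by induction on $i$ that the player who is right about $\Psi_\alpha$ wins $\Gamma_\alpha$. The case $i=s$ is the claim.

For $i=0$, the game evaluates $\psi$ in one round. For $i\ge1$, let $\alpha_0$ and $\alpha_1$ be the two extensions of $\alpha$ to $x_i$.

Suppose that the owner of $x_i$ is right about $\Psi_\alpha$. Then he wins $\Gamma_{\alpha_b}$ for some $b$. He follows a winning strategy for that game and restarts it whenever a literal of $x_i$ is picked. Only one of the two literals is ever picked, namely the one that ends $\Gamma_{\alpha_b}$ in his favour.

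Suppose instead that the other player is right. Then he wins both $\Gamma_{\alpha_0}$ and $\Gamma_{\alpha_1}$. He follows one winning strategy, and starts the other afresh whenever a literal of $x_i$ is picked. The picked literals of $x_i$ then alternate.

In both cases, a play with infinitely many restarts is won by the player who is right. Any other play ends with a complete play of some $\Gamma_{\alpha_b}$ that follows his winning strategy, so he wins it too. ∎

**The Weights.** Give the literal $x_i$ the ranks $(2i,2i-1)$, and give $\neg x_i$ the ranks $(2i-1,2i)$. After a literal with ranks $(r,r')$ is picked, the play passes through four nodes before the next round starts. Each has a self-loop and an edge onward.

| Node | first | second | third | fourth |
|---|---|---|---|---|
| Owner | 1 | 2 | 1 | 2 |
| Loop weight | $-(4r+1)$ | $-(4r+2)$ | $4r'+1$ | $4r'+2$ |

All other edges have weight $0$. Call a pair of ranks *good* if it is $(2i,2i-1)$ or $(2i-1,2i)$ with $x_i$ existential, or $(2i,2i)$ with $x_i$ universal. Player 1 wins a play if and only if one of the following holds:

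- **(i)** $\mathtt{avg}=\overline{\mathtt{avg}}=c$ for some $c\in\{\pm(4r+2)\mid 1\le r\le2s\}$.
- **(ii)** $-\mathtt{avg}\in[4r,4r+2]$ and $\overline{\mathtt{avg}}\in[4r',4r'+2]$ for some good pair $(r,r')$.

The arena and the objective have polynomial size in unary.

Let the winner of the Muller game follow his winning strategy. At his negative loop he waits until the running average is at most $-4r$, and at his positive loop until it is at least $4r'$. Each wait is finite.

Suppose that his opponent stays in a loop forever. If the opponent is player 2, then (i) holds. If the opponent is player 1, both limits equal the same odd integer, so (i) and (ii) fail. Either way the opponent loses.

Otherwise there are infinitely many rounds. Let $r$ and $r'$ be the largest first rank and the largest second rank among the literals picked infinitely often. Eventually all weights lie in $[-(4r+2),4r'+2]$. Together with the waiting rule, this gives
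$$-\mathtt{avg}\in[4r,4r+2]\quad\text{and}\quad\overline{\mathtt{avg}}\in[4r',4r'+2].$$
So (i) fails. These ranges are disjoint for distinct ranks, so (ii) holds exactly when $(r,r')$ is good.

Let $i$ be the largest index of a variable picked infinitely often. Then $(r,r')=(2i,2i)$ if both its literals are picked infinitely often. Otherwise $(r,r')$ is $(2i,2i-1)$ or $(2i-1,2i)$. Thus $(r,r')$ is good exactly when player 1 wins the play of the Muller game.

The two games therefore have the same winner, and by Claim 3 player 1 wins if and only if $\Psi$ is true. ∎
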